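\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Reflective obstructions via counting mirrors]{Reflective obstructions of unitary modular varieties via counting mirrors}
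\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda proved that, under a parahoricity assumption, the reflective obstructions of a unitary modular variety are small when its dimension, or a certain divisor of the discriminant of the field, is large.
We give a short proof which needs no such assumption and uses no covolume formula, Bruhat-Tits theory or Jordan decomposition.
We bound the volume of the branch divisors by counting the mirrors which pass near one point of the ball.
For every Hermitian lattice over an imaginary quadratic field with unit group $\{\pm1\}$, dimension greater than $138$ suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Modular varieties of large dimension tend to be of general type.
For Siegel modular varieties this is due to Tai \cite{Tai}, Freitag \cite{Freitag} and Mumford \cite{Mumford2}.
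For orthogonal modular varieties, treated by Gritsenko-Hulek-Sankaran \cite{GHS, GHSHM} and Ma \cite{Ma}, there is an additional difficulty: the uniformization map ramifies along the mirrors of reflections, and a modular form gives a pluricanonical form only if it vanishes there to high order.
The same \textit{reflective obstructions} occur for ball quotients, where they were estimated by Maeda \cite{Maeda}.
The purpose of this paper is to give an elementary proof of the main theorem of \cite{Maeda}.

\subsection{Unitary modular varieties}
Fix an imaginary quadratic field $F\subset\C$ of discriminant $-D$, and put $w\defeq|\OO_F^{\times}|\in\{2,4,6\}$.
Throughout, $(L,\ip{\ }{\ })$ is a Hermitian $\OO_F$-lattice of signature $(1,n)$, where $n>2$ and the form is linear in the first variable.
Put $V\defeq L\otimes_{\OO_F}\C$ and
\[\D_L\defeq\{v\in V\mid \ip{v}{v}>0\}/\C^{\times},\qquad X_L\defeq\D_L/\U(L).\]
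On the toroidal compactification $\overline{X_L}$ we have the Hodge $\Q$-line bundle $\LL$.
It is the pullback of an ample class on the Baily-Borel compactification \cite{BB}, so it is nef and big.
Write $\overline{B_d}\subset\overline{X_L}$ for the closure of the union of the branch divisors of $\D_L\to X_L$ of index $d$.
The problem is to show that
\[\M(a)\defeq a\LL-\sum_d\frac{d-1}{d}\overline{B_d}\]
is big.
Together with a cusp form of weight $n+1-a$, this gives the bigness of the canonical divisor; see \cite[Section 1]{Maeda}.

\subsection{Main results}
Let $\theta$ be the product of the common prime divisors of $D$ and $\det(L)$.
Maeda \cite[Theorem 1.1]{Maeda} proved that $\M(a)$ is big when $n$ or $\theta$ is sufficiently large, provided that $L$ is primitive and satisfies a condition $(\heartsuit)$.
This condition requires certain special unitary groups attached to the reflective vectors to be principal arithmetic subgroups.
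Since $\theta\leq D$, that theorem is contained in the following one.

\begin{thm}[Section \ref{section:conclusion}]
\label{mainthm:big}
Let $L$ be any Hermitian $\OO_F$-lattice of signature $(1,n)$ with $n>2$.
If
\[n>69w\qquad\text{or}\qquad D\geq 2^{146},\]
then $\M(a)$ is big for every positive integer $a$.
In particular, this is the case when $n$ or $\theta$ is sufficiently large.
\end{thm}

The proof in \cite{Maeda} classifies the reflective vectors and computes the volume of each branch divisor by Prasad's formula \cite{Prasad}.
The local factors are then compared case by case, using the integral models of Gan-Yu and Cho.
Horinaga-Maeda-Yamauchi \cite{HMY} removed $(\heartsuit)$ by refining this computation with an extension of Prasad's formula to non-principal groups (see \cite{MO}).
In the present paper we compute none of these volumes.

\begin{rem}
For $w=2$ our range is $n>138$.
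In \cite{Maeda} this range is reached for unramified square-free lattices with $D$ odd, while the general ranges of \cite[Subsection 8.4]{Maeda} begin above $n=550$.
The range in \cite{HMY} for odd $D>6$ is $n>207$.
On the other hand, our bound on $D$ is crude, and much smaller bounds are given in \cite[Corollary 1.2]{Maeda} and \cite{HMY} in the cases treated there.
Those papers also contain finiteness results for $L$ with $n$ and $F$ fixed, which we do not consider.
\end{rem}

\subsection{Technical tools}
In place of the auxiliary function $V(L,F)$ of \cite{Maeda}, we estimate the ratio $\rho$ of the total volume of the mirrors to the volume of the ball quotient, both taken at a neat level (Definition \ref{def:rho}).

\begin{prop}[Proposition \ref{prop:criterion}]
If $w^n\rho\leq1$, then $\M(a)$ is big for all $a\geq1$.
\end{prop}

\begin{thm}[Section \ref{section:conclusion}]
\label{mainthm:volume}
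\begin{enumerate}
\item If $n\geq16$, then $\rho\leq (w/2)^4\,n^7\,(54/n)^n$.
\item If $T\geq2$ and $D\geq2^{14}T^6$, then $\rho\leq\frac{8n}{3}\,16^{n+1}\,T^{(1-n)/2}$.
\end{enumerate}
\end{thm}

Apart from the basic theory of compactifications, the only result we quote is the leading term of the dimension of the space of modular forms (Theorem \ref{thm:dimension}).

\subsection{Outline of the proof of Theorem \ref{mainthm:big}}
The tube of radius $r$ around a mirror has $T^n-1$ times the volume of the mirror, where $T=\cosh^2r$.
Hence some point of $\D_L$ lies within distance $r$ of about $\rho T^n$ mirrors.
Since the reflections preserve $L$, the inner products of the unit normals of these mirrors take few values.
For fixed $T$, this bounds their number by a polynomial in $n$, so $\rho$ must be small when $n$ is large.
When $D$ is large, the inner products can all be made real.
The normals then lie in a real subspace of half dimension, where there is room for only about $T^{(n+1)/2}$ of them.
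Both counts fail for the parallel mirrors which accumulate at a cusp, and we avoid this by discarding at most half of each tube.

Several ingredients have antecedents.
The bigness criterion is a variant of the arguments in \cite{GHSHM}, \cite[Proposition 4.3]{Ma} and \cite[Section 4]{Maeda}.
The polynomial argument is the absolute bound of Delsarte-Goethals-Seidel \cite{DGS} in the form given by Koornwinder \cite{Koornwinder}; Regev and Stephens-Davidowitz \cite{RS} applied this bound to short vectors of definite integral lattices.
Volumes in tubes and in horoballs were used by Hwang-To \cite{HT} and Bakker-Tsimerman \cite{BT}.
For a geometric approach to the related finiteness problem for real hyperbolic reflection groups, see Fisher-Hurtado \cite{FH}.

\subsection{Organization of the paper}
Sections \ref{section:dimension} and \ref{section:branch} recall the dimension formula and record the integrality properties of reflections.
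Section \ref{section:criterion} proves the criterion.
Section \ref{section:tubes} reduces the estimation of $\rho$ to a counting problem, which is solved in Section \ref{section:counting}.
Section \ref{section:conclusion} completes the proofs.

\section{Dimension formula}
\label{section:dimension}
Unless otherwise stated, we represent a point of $\D_L$ by a vector $x$ with $\ip{x}{x}=1$.
It defines a positive definite Hermitian norm on $V$ by
\[\|v\|_x^2\defeq 2|\ip{v}{x}|^2-\ip{v}{v},\]
and the Cauchy-Schwarz inequality gives $|\ip{u}{v}|\leq\|u\|_x\|v\|_x$.

Let $K$ be a Hermitian lattice of signature $(1,m)$.
An orthonormal basis identifies $\D_K$ with $\{z\in\C^m\mid |z|<1\}$.
We measure volumes by the top power of the Chern form of the Hodge bundle, that is, by the invariant measure
\begin{equation}
\label{eq:measure}
d\mu_m=\frac{m!}{\pi^m}\,\frac{d\lambda(z)}{(1-|z|^2)^{m+1}},
\end{equation}
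where $\lambda$ is the Lebesgue measure.
For $G\subset\U(K)$ of finite index, $M_k(G)$ denotes the space of modular forms of weight $k$.
These are the $G$-invariant holomorphic functions, homogeneous of degree $-k$, on the cone of positive vectors.

\begin{thm}[Hirzebruch, Mumford \cite{Mumford}]
\label{thm:dimension}
If $m\geq2$ and $G$ is neat, then
\[\dim M_k(G)=\vol(\D_K/G)\,\frac{k^m}{m!}+O(k^{m-1})\qquad(k\to\infty).\]
\end{thm}

This is the asymptotic Riemann-Roch theorem \cite[Corollary 1.4.41]{Lazarsfeld} for the Hodge bundle on the toroidal compactification, which is nef and has top self-intersection number $\vol(\D_K/G)$ by \cite[Theorems 1.4 and 3.1]{Mumford}.

We fix a neat subgroup $\Gamma\subset\U(L)$ of finite index.
It acts freely on $\D_L$.
If an element of $\Gamma$ preserves a line in $V$ defined over $F$, then it acts on this line by a unit of $\OO_F$, and hence trivially.

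\section{Branch divisors}
\label{section:branch}
A vector $e\in V$ with $\ip{e}{e}=-1$ will be called a \textit{root} if the reflection
\begin{equation}
\label{eq:reflection}
v\longmapsto v+(1-\xi)\ip{v}{e}e
\end{equation}
belongs to $\U(L)$ for some $\xi\in\OO_F^{\times}\setminus\{1\}$.
A root need not lie in $L$, and it remains a root after multiplication by any complex number of modulus one.
Its \textit{mirror} is $H(e)\defeq\{x\in\D_L\mid\ip{x}{e}=0\}$.
For each root we choose such a $\xi$ and put $q_e\defeq1-\xi$.
Then $0<|q_e|\leq2$, and $q_e$ divides $w=\prod_{\xi\neq1}(1-\xi)$ in $\OO_F$.

The ramification divisors of $\D_L\to X_L$ are exactly the mirrors, and their indices are at most $w$ (cf.\ \cite{Behrens}).
Indeed, a non-scalar $\gamma\in\U(L)$ fixing a divisor pointwise has an eigenspace $e^{\perp}$ with $\ip{e}{e}=-1$.
The corresponding eigenvalue $\alpha$ is the only multiple zero of the characteristic polynomial, so it lies in $F$, and hence in $\OO_F^{\times}$.
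Thus $\alpha^{-1}\gamma$ has the form (\ref{eq:reflection}), with $\xi$ its determinant.

The mirrors form finitely many $\Gamma$-orbits, because these correspond to the components of the ramification divisor of the finite morphism $\D_L/\Gamma\to X_L$.
For a root $e$, the line $\C e$ is defined over $F$.
Hence the stabilizer $\Gamma_H\subset\Gamma$ of $H=H(e)$ fixes $e$, and is a neat subgroup of finite index in $\U(L\cap e^{\perp})$.

\begin{defn}
\label{def:rho}
With $H$ running over the mirrors modulo $\Gamma$, let
\[\rho\defeq\frac{\sum_H\vol(H/\Gamma_H)}{\vol(\D_L/\Gamma)}.\]
\end{defn}

For a root $e$, put $\bb_e\defeq\{\beta\in\C\mid\beta e\in L\}$.
This is a non-zero complex multiple of a fractional ideal of $F$.
In particular, a complex number which maps $\bb_e$ into itself lies in $\OO_F$.

\begin{lem}
\label{lem:integrality}
Let $e,e',e''$ be roots.
\begin{enumerate}
\item $q_e\ip{e'}{e}\bb_{e'}\subset\bb_e$, and hence $w\ip{e'}{e}\bb_{e'}\subset\bb_e$.
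\item The numbers $q_eq_{e'}|\ip{e}{e'}|^2$ and $q_eq_{e'}q_{e''}\ip{e}{e'}\ip{e'}{e''}\ip{e''}{e}$ lie in $\OO_F$.
\item If $\bb_e=\bb_{e'}$, then $q_e\ip{e'}{e}\in\OO_F$ and $4\re\ip{e'}{e}\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply (\ref{eq:reflection}) to $\beta e'\in L$.
By (1), the numbers in (2), and $q_e\ip{e'}{e}$ in the situation of (3), map $\bb_e$ into itself.
For the last assertion, note that $q_e$ divides $2$ unless $\xi$ has order $3$, in which case $q_e$ generates the different of $\Q(\sqrt{-3})$.
In both cases the elements of $2q_e^{-1}\OO_F$ have integral trace.
\end{proof}

\section{Reflective obstructions}
\label{section:criterion}
Working at a neat level and taking a norm allows us to treat all branch indices together.

\begin{prop}
\label{prop:criterion}
If $w^n\rho\leq1$, then $\M(a)$ is big for all $a\geq1$.
\end{prop}
\begin{proof}
Since $\rho(w^n-1)<1$, there is a rational number $t>w-1$ with $\rho((1+t)^n-1)<1$.
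For $f\in M_k(\Gamma)$ and a mirror $H=H(e)$, the restriction to $e^{\perp}$ of the directional derivative $\partial_e^jf$ lies in $M_{k+j}(\Gamma_H)$, because $\Gamma_H$ fixes $e$.
These derivatives define a linear map
\[M_k(\Gamma)\longrightarrow\bigoplus_{H\bmod\Gamma}\ \bigoplus_{0\leq j<tk}M_{k+j}(\Gamma_H).\]
By Theorem \ref{thm:dimension}, the dimension of the target is
\[\rho\,\bigl((1+t)^n-1\bigr)\vol(\D_L/\Gamma)\,\frac{k^n}{n!}+O(k^{n-1}),\]
which is less than $\dim M_k(\Gamma)$ for large $k$.
We obtain a form $f\neq0$ vanishing to order at least $tk$ along every mirror.
Its norm $\prod_{\gamma\in\Gamma\backslash\U(L)}f\circ\gamma$ is a non-zero modular form for $\U(L)$, whose order along every mirror is again at least $t$ times its weight.
Therefore $E\defeq\LL-\sum_d(t/d)\overline{B_d}$ is $\Q$-linearly equivalent to an effective divisor, and
\[\M(a)=\Bigl(a-\frac{w-1}{t}\Bigr)\LL+\frac{w-1}{t}E+\sum_d\frac{w-d}{d}\overline{B_d}\]
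is the sum of a big class and effective classes.
\end{proof}

\section{Tubes around mirrors}
\label{section:tubes}

\subsection{Parallel mirrors}
For a mirror $H=H(e)$, put
\begin{align*}
P_e&\defeq\{v\in e^{\perp}\setminus\{0\}\mid e+v\text{ is a root}\},\\
H^{\circ}&\defeq\{y\in H\mid |\ip{v}{y}|\geq1/5\text{ for all }v\in P_e\}.
\end{align*}
The vectors $v\in P_e$ are isotropic; geometrically, $H(e+v)$ touches $H$ at the cusp $\C v$.
The set $H^{\circ}$ depends only on $H$ and is $\Gamma_H$-invariant.

\begin{lem}
\label{lem:thick}
We have $\vol(H^{\circ}/\Gamma_H)\geq\frac12\vol(H/\Gamma_H)$.
\end{lem}
\begin{proof}
Fix $0\neq\beta\in\bb_e$.
For $v\in P_e$, Lemma \ref{lem:integrality} (1) gives $w\beta(e+v)\in L$, so $w\beta v\in L$.
Hence every complex line meeting $P_e$ is defined over $F$, and we can choose a shortest element $v$ of $P_e$ on it.
For the chosen vectors, consider the horoballs
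\[O_v(\varepsilon)\defeq\{y\in H\mid|\ip{v}{y}|<\varepsilon\}.\]
They are permuted by $\Gamma_H$, and $H\setminus H^{\circ}=\bigcup_vO_v(1/5)$.

We claim that the larger horoballs $O_v(1/4)$ are pairwise disjoint.
If $v,v'\in P_e$ are not proportional, then $\ip{v}{v'}\neq0$ because the signature is $(1,n)$.
Moreover,
\[\ip{e}{e+v}\ip{e+v}{e+v'}\ip{e+v'}{e}=\ip{v}{v'}-1.\]
By Lemma \ref{lem:integrality} (2), $q_eq_{e+v}q_{e+v'}\ip{v}{v'}$ is a non-zero element of $\OO_F$, so $|\ip{v}{v'}|\geq1/8$.
The claim follows, since $|\ip{v}{v'}|\leq\|v\|_y\|v'\|_y=2|\ip{v}{y}||\ip{v'}{y}|$ for all $y\in H$.

Next, the volume of $O_v(\varepsilon)$ modulo its stabilizer in $\Gamma_H$ is proportional to $\varepsilon^{2(n-1)}$.
To see this, represent the points of $H$ in the affine chart $\{z\in e^{\perp}\mid\ip{z}{v}=1\}$ and put $u=\ip{z}{z}$.
There the horoball is $\{u>\varepsilon^{-2}\}$, and the invariant measure is a constant multiple of $u^{-n}d\lambda$.
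The stabilizer fixes $v$, so it commutes with the translations $z\mapsto z+sv$ $(s\in\R)$, which preserve $\lambda$ and add $2s$ to $u$.
The volume is therefore a constant multiple of $\int_{\varepsilon^{-2}}^{\infty}u^{-n}du$, as asserted.

Summing over the $\Gamma_H$-orbits of horoballs and using $n\geq3$, we obtain
\[\vol\bigl((H\setminus H^{\circ})/\Gamma_H\bigr)\leq(4/5)^{2(n-1)}\vol(H/\Gamma_H)\leq\tfrac12\vol(H/\Gamma_H).\qedhere\]
\end{proof}

\subsection{Averaging}
\begin{defn}
Let $T\geq2$.
A root $e$, or its mirror, is \textit{$T$-near} a point $x\in\D_L$ if
\[|\ip{e}{x}|^2<T-1\qquad\text{and}\qquad|\ip{v}{x}|\geq1/5\ \text{ for all }v\in P_e.\]
A finite set $S$ of roots is a \textit{$T$-cluster} if there are a point $x$ and a root $e_0$ such that all roots in $S\cup\{e_0\}$ are $T$-near $x$, and $\ip{e}{e_0}$ is real and positive for all $e\in S$.
\end{defn}

\begin{prop}
\label{prop:average}
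Suppose that $\rho>0$.
For every $T\geq2$, there is a $T$-cluster $S$ with
\[\rho\leq\frac{8n}{3}\cdot\frac{|S|}{T^n}.\]
\end{prop}
\begin{proof}
Let $H=H(e)$ be a mirror, and choose ball coordinates in which $H=\{z_n=0\}$.
Write the coordinates of a point $x$ as $z=(y,\zeta\sqrt{1-|y|^2})$ with $|\zeta|<1$, so that $y\in H$ is the orthogonal projection of $x$.
Then
\[1-|z|^2=(1-|y|^2)(1-|\zeta|^2),\qquad 1+|\ip{e}{x}|^2=(1-|\zeta|^2)^{-1},\]
and (\ref{eq:measure}) becomes
\[d\mu_n(z)=d\mu_{n-1}(y)\cdot\frac{n}{\pi}\frac{d\lambda(\zeta)}{(1-|\zeta|^2)^{n+1}}.\]
The integral of the second factor over the disc $(1-|\zeta|^2)^{-1}<T$ is $T^n-1$.
For $v\in e^{\perp}$ and unit representatives $x,y$, we have $|\ip{v}{x}|=(1-|\zeta|^2)^{-1/2}|\ip{v}{y}|\geq|\ip{v}{y}|$.
Thus $H$ is $T$-near $x$ whenever $\zeta$ lies in this disc and $y\in H^{\circ}$.
By Lemma \ref{lem:thick}, the set $U_H\defeq\{x\mid H\text{ is $T$-near }x\}$ satisfies
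\[\vol(U_H/\Gamma_H)\geq\tfrac12(T^n-1)\vol(H/\Gamma_H)\geq\tfrac38T^n\vol(H/\Gamma_H).\]
Let $N(x)$ be the number of mirrors $T$-near $x$.
Unfolding gives
\[\int_{\D_L/\Gamma}N\,d\mu_n=\sum_{H\bmod\Gamma}\vol(U_H/\Gamma_H)\geq\tfrac38\rho T^n\vol(\D_L/\Gamma).\]
Hence there are a point $x$ and a finite family of at least $\frac38\rho T^n$ mirrors which are $T$-near $x$.

Choose one root for each of these mirrors, and take a maximal pairwise orthogonal subset of the chosen roots.
It has at most $n$ members, and no chosen root is orthogonal to all of them.
So some member $e_0$ is non-orthogonal to at least $3\rho T^n/(8n)$ of the chosen roots.
Multiplying these by suitable complex numbers of modulus one, we obtain $S$.
\end{proof}

\section{Counting roots}
\label{section:counting}
In this section, $S$ is a $T$-cluster with associated $x$ and $e_0$, and $\|\cdot\|\defeq\|\cdot\|_x$.
For $e,e'\in S\cup\{e_0\}$, the first condition of nearness gives
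\begin{equation}
\label{eq:bounded}
\|e\|^2<2T-1,\qquad|\ip{e}{e'}|<2T-1.
\end{equation}
If $e\neq e'$ and $\ip{e'}{e}=-1$, then $e'-e\in P_e$.
So the second condition gives
\begin{equation}
\label{eq:separated}
e\neq e',\ \ip{e'}{e}=-1\quad\Longrightarrow\quad|\ip{e'-e}{x}|\geq1/5.
\end{equation}

\subsection{Large dimension case}
\begin{prop}
\label{prop:dimension}
If $8T$ is an integer, then
\[|S|\leq2^{13}w^4T^6\binom{2n+8T+1}{2n+2}.\]
\end{prop}
\begin{proof}
First, we bound the number of possibilities for $\bb_e$ with $e\in S$.
Put $j\defeq w^2\ip{e}{e_0}^2$ and $J\defeq4w^2T^2$.
Two applications of Lemma \ref{lem:integrality} (1) give
\[j\,\bb_{e_0}\subset\sqrt{j}\,\bb_e\subset\bb_{e_0}.\]
Hence $j$ is a positive integer, and $\bb_e=j^{-1/2}\mathfrak{a}\bb_{e_0}$ for an ideal $\mathfrak{a}\subset\OO_F$ dividing $j$.
By (\ref{eq:bounded}), we have $j\leq J-1$.
At most $\tau(j)^2\leq4j$ ideals divide $j$, where $\tau$ is the divisor function.
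So there are at most $2J^2=32w^4T^4$ possibilities for $\bb_e$.

The numbers $\ip{e}{x}$ lie in a square of side $2\sqrt{T}$, which we cut into $(16T)^2$ squares of side $1/(8\sqrt{T})$.
We thus divide $S$ into at most $2^{13}w^4T^6$ parts such that, for $e,e'$ in the same part,
\[\bb_e=\bb_{e'}\qquad\text{and}\qquad|\ip{e'-e}{x}|^2\leq\frac{1}{32T}\leq\frac1{64}.\]

Second, we claim that for distinct $e,e'$ in the same part,
\begin{equation}
\label{eq:values}
m\defeq4+4\re\ip{e'}{e}\in\{1,2,\dots,8T-1\}.
\end{equation}
By Lemma \ref{lem:integrality} (3), $m$ is an integer.
Put $v\defeq e'-e$, and let $p$ be the orthogonal projection onto $x^{\perp}$.
Then
\[m=-2\ip{v}{v}=2\|p(v)\|^2-2|\ip{v}{x}|^2.\]
Since $\|p(e)\|^2=1+|\ip{e}{x}|^2<T$, and likewise for $e'$, we have $-1<m<8T$.
Suppose that $m=0$.
Then $\|v\|^2=2|\ip{v}{x}|^2\leq1/(16T)$, so $|q_e\ip{v}{e}|^2\leq4\|v\|^2\|e\|^2<1$.
But $q_e\ip{v}{e}=q_e\ip{e'}{e}+q_e$ lies in $\OO_F$ by Lemma \ref{lem:integrality} (3), so it vanishes.
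This means that $\ip{e'}{e}=-1$, which contradicts (\ref{eq:separated}) because $|\ip{v}{x}|\leq1/8$.

Finally, attach to each $e$ in a given part the real polynomial function
\[f_e(u)\defeq\prod_{i=1}^{8T-1}\bigl(4+4\re\ip{u}{e}-i\bigr)\]
on $V\cong\R^{2n+2}$.
We have $f_e(e)\neq0$, whereas $f_e(e')=0$ for every other $e'$ in the part, by (\ref{eq:values}).
These functions are therefore linearly independent.
They lie in the space of polynomials of degree at most $8T-1$, whose dimension is $\binom{2n+8T+1}{2n+2}$.
\end{proof}

\subsection{Large discriminant case}
\begin{prop}
\label{prop:discriminant}
If $D\geq2^{14}T^6$, then $|S|\leq(16\sqrt{T})^{n+1}$.
\end{prop}
\begin{proof}
Here $w=2$, so $q_e=2$ for every root.
Let $e,e'\in S$.
By Lemma \ref{lem:integrality} (2) and (\ref{eq:bounded}), the number $8\ip{e}{e'}\ip{e'}{e_0}\ip{e_0}{e}$ lies in $\OO_F$ and has modulus less than $64T^3\leq\sqrt{D}/2$.
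Hence it is real, and so is $\ip{e}{e'}$.
The real span $W$ of $S$ is thus isotropic for the symplectic form $\im\ip{\ }{\ }$ on $V$, which gives $\dim_{\R}W\leq n+1$.

We claim that $\|e'-e\|\geq1/5$ if $e\neq e'$.
If $\ip{e'}{e}=-1$, this follows from (\ref{eq:separated}).
Otherwise, $2\ip{e'}{e}$ is a real number different from $-2$, whose square is an integer by Lemma \ref{lem:integrality} (2).
Then
\[\|e'-e\|^2\geq|\ip{e'-e}{e'-e}|=|2+2\ip{e'}{e}|\geq\sqrt5-2>1/25.\]
Consequently, the open balls in $W$ of radius $1/10$ centered at the points of $S$ are disjoint.
They lie in a ball of radius $\sqrt{2T}+1/10$.
Comparing volumes, we get $|S|\leq(1+10\sqrt{2T})^{n+1}\leq(16\sqrt{T})^{n+1}$.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

\subsection{Volume estimation}
\begin{proof}[Proof of Theorem \ref{mainthm:volume}]
We may assume that $\rho>0$.
Part (2) follows from Propositions \ref{prop:average} and \ref{prop:discriminant}.
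For (1), apply Propositions \ref{prop:average} and \ref{prop:dimension} with $T=n/8$.
The binomial theorem gives $2^{2n+2}\binom{3n+1}{2n+2}\leq3^{3n+1}$, so
\[\rho\leq\frac{8n}{3}\Bigl(\frac8n\Bigr)^n\cdot2^{13}w^4\Bigl(\frac n8\Bigr)^6\cdot\frac34\Bigl(\frac{27}{4}\Bigr)^n=\Bigl(\frac w2\Bigr)^4n^7\Bigl(\frac{54}{n}\Bigr)^n.\qedhere\]
\end{proof}

\subsection{Main results}
\begin{proof}[Proof of Theorem \ref{mainthm:big}]
By Proposition \ref{prop:criterion}, it suffices to show that $w^n\rho\leq1$.

Suppose that $n>69w$.
Theorem \ref{mainthm:volume} (1) gives $w^n\rho\leq\exp(-g(n))$, where
\[g(n)\defeq n\log\frac{n}{54w}-7\log n-4\log\frac w2.\]
This function is increasing for $n\geq54w$.
For $w=2,4,6$, its value at $n=69w+1$ exceeds $0.5$, $26$, $56$, respectively.
Hence $w^n\rho<1$.

Suppose that $D\geq2^{146}$, so that $w=2$.
Theorem \ref{mainthm:volume} (2) with $T=2^{22}$ gives
\[2^n\rho\leq\frac n3\cdot2^{18-6n}\leq1\]
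for all $n\geq3$.
Since $\theta$ divides $D$, this applies in particular when $\theta\geq2^{146}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
Baily, W. L., Borel, A.,
\textit{Compactification of arithmetic quotients of bounded symmetric domains},
Ann. of Math. (2) 84 (1966), 442--528.

\bibitem{BT}
Bakker, B., Tsimerman, J.,
\textit{The Kodaira dimension of complex hyperbolic manifolds with cusps},
Compos. Math. 154 (2018), 549--564.

\bibitem{Behrens}
Behrens, N.,
\textit{Singularities of ball quotients},
Geom. Dedicata 159 (2012), 389--407.

\bibitem{DGS}
Delsarte, P., Goethals, J.-M., Seidel, J. J.,
\textit{Spherical codes and designs},
Geom. Dedicata 6 (1977), 363--388.

\bibitem{FH}
Fisher, D., Hurtado, S.,
\textit{A new proof of finiteness of maximal arithmetic reflection groups},
arXiv:2207.00258.

\bibitem{Freitag}
Freitag, E.,
\textit{Siegelsche Modulfunktionen},
Springer-Verlag, Berlin, 1983.

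\bibitem{GHS}
Gritsenko, V., Hulek, K., Sankaran, G. K.,
\textit{The Kodaira dimension of the moduli of K3 surfaces},
Invent. Math. 169 (2007), 519--567.

\bibitem{GHSHM}
Gritsenko, V., Hulek, K., Sankaran, G. K.,
\textit{Hirzebruch-Mumford proportionality and locally symmetric varieties of orthogonal type},
Doc. Math. 13 (2008), 1--19.

\bibitem{HMY}
Horinaga, S., Maeda, Y., Yamauchi, T.,
\textit{The Kodaira dimension of even-dimensional ball quotients},
arXiv:2507.22203.

\bibitem{HT}
Hwang, J.-M., To, W.-K.,
\textit{Volumes of complex analytic subvarieties of Hermitian symmetric spaces},
Amer. J. Math. 124 (2002), 1221--1246.

\bibitem{Koornwinder}
Koornwinder, T. H.,
\textit{A note on the absolute bound for systems of lines},
Indag. Math. 38 (1976), 152--153.

\bibitem{Lazarsfeld}
Lazarsfeld, R.,
\textit{Positivity in algebraic geometry I},
Springer-Verlag, Berlin, 2004.

\bibitem{Ma}
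Ma, S.,
\textit{On the Kodaira dimension of orthogonal modular varieties},
Invent. Math. 212 (2018), 859--911.

\bibitem{Maeda}
Maeda, Y.,
\textit{Reflective obstructions of unitary modular varieties},
arXiv:2204.01128.

\bibitem{MO}
Maeda, Y., Ohara, K.,
\textit{Finiteness of free algebras of modular forms on unitary groups},
arXiv:2505.13698.

\bibitem{Mumford}
Mumford, D.,
\textit{Hirzebruch's proportionality theorem in the noncompact case},
Invent. Math. 42 (1977), 239--272.

\bibitem{Mumford2}
Mumford, D.,
\textit{On the Kodaira dimension of the Siegel modular variety},
Lecture Notes in Math. 997, Springer, Berlin, 1983, 348--375.

\bibitem{Prasad}
Prasad, G.,
\textit{Volumes of $S$-arithmetic quotients of semi-simple groups},
Inst. Hautes \'Etudes Sci. Publ. Math. 69 (1989), 91--117.

\bibitem{RS}
Regev, O., Stephens-Davidowitz, N.,
\textit{A simple proof of a reverse Minkowski theorem for integral lattices},
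arXiv:2306.03697.

\bibitem{Tai}
Tai, Y.-S.,
\textit{On the Kodaira dimension of the moduli space of abelian varieties},
Invent. Math. 68 (1982), 425--439.

\end{thebibliography}
\end{document}
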